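\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}{Corollary}
\newtheorem{Definition}{Definition}
\renewcommand{\thesection}{\Roman{section}}

\newcommand{\G}{\mathcal G}
\newcommand{\B}{\mathcal B}
\newcommand{\Cat}{\mathcal C}
\newcommand{\F}{\mathcal F}
\newcommand{\V}{\mathcal V}
\newcommand{\Oc}{\mathcal O}
\newcommand{\hs}{\mathfrak h^*}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\A}{\mathbb A}
\DeclareMathOperator{\sch}{sch}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\Str}{Str}
\DeclareMathOperator{\sdim}{sdim}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ds}{ds}

\title{The $q$-Supertrace Formula and Link Polynomials\\ for Atypical Irreps of Quantum Superalgebras}
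\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $q$-supertrace formula of Gould, Links and Zhang concerns typical irreps of the type-I quantum superalgebras. It is extended here to irreps of any atypicality, to arbitrary direct summands of a tensor product, and to all basic classical superalgebras. The parameter $q$ is a complex number, not a root of unity, and the weights are non-resonant. Neither unitarity nor complete reducibility is assumed. For $gl(m|n)$ the formula acquires a ratio of hook products. The quantum form of the generalized Kac--Wakimoto conjecture follows. Every finite dimensional irrep then defines a link polynomial, which is expressed through typical irreps of a smaller superalgebra and is computed on all torus links.
\end{abstract}

\section{Introduction}

The Reshetikhin--Turaev construction \cite{RT} attaches a link invariant to each finite dimensional irrep of a quantum algebra. For a quantum superalgebra this invariant is usually zero, and one strand has to be left open. The basic quantities are then the partial $q$-supertraces of projections on a tensor product $V(\mu)\otimes Y$.

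For the type-I algebras $U_q[gl(m|n)]$ and $U_q[osp(2|2n)]$, Gould, Links and Zhang \cite[Theorem 1]{GLZ} gave a product formula for the partial $q$-supertrace of the projection onto $V(\nu)$, when $\mu$ and $\nu$ are both typical. They also gave Casimir eigenvalues for unitary modules of the same type, and link polynomials for unitary irreps. Geer, Patureau-Mirand and Turaev \cite{GP,GPT} later treated typical modules by means of modified quantum dimensions.

For atypical modules, Geer, Kujawa and Patureau-Mirand \cite{GKP} formulated the generalized Kac--Wakimoto conjecture. It says that every irrep carries a modified trace, and that this trace detects atypicality. The results in this direction concern $q=1$. Serganova \cite{Ser} proved the conjecture for $gl(m|n)$ and Kujawa \cite{Kuj} for $osp(m|2n)$, by pulling a trace back along the Duflo--Serganova functor \cite{DS}. The resulting modified superdimensions were computed in \cite{HW,GH}. Knot invariants of maximally atypical irreps are discussed from the physical side in \cite{MW}.

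In this paper we determine the partial $q$-supertrace of \emph{every} projection on $V(\mu)\otimes Y$, for $\mu$ of any atypicality and for superalgebras of type II as well as type I. The general formula is Theorem \ref{main}, and its product form for type I is Theorem \ref{typeI}. The quantum generalized Kac--Wakimoto conjecture is Corollary \ref{KW}. The consequences for links are Theorems \ref{links} and \ref{torus}.

We follow the strategy of Serganova and Kujawa, and we use the classical non-vanishing results as input. Two further ingredients are needed. One is a character formula for the modified trace of an arbitrary projective module. The other is a ribbon Duflo--Serganova functor for $U_q(\G)$. When $q$ is a formal parameter, such a functor may be obtained from the Drinfeld--Kohno theorem of \cite{Geer}. We construct it directly at numerical $q$.

Section II fixes the notation. Section III treats characters and projective modules, and section IV constructs the functor. The $q$-supertrace formulae are proved in section V and applied to link polynomials in section VI. Examples are given in section VII, and section VIII comments on the scope of the results.

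\section{Preliminaries}

Let $\G$ be one of $gl(m|n)$, $osp(m|2n)$, $D(2,1;\alpha)$, $G(3)$, $F(4)$. We also allow reductive Lie algebras, since they arise in section IV. Choose any system of simple roots $\alpha_i\in\hs$. Write $\Phi$ for the roots, $\Phi_0^+,\Phi_1^+$ for the even and odd positive roots, $\rho$ for their graded half-sum, and $W$ for the Weyl group. The invariant form is scaled so that products of roots lie in $\Q$, or in $\Q+\Q\alpha$ for $D(2,1;\alpha)$.

Let $q=e^\hbar$ not be a root of unity, and put $q^x=e^{\hbar x}$ and $[x]_q=(q^x-q^{-x})/(q-q^{-1})$. Fix a $\Q$-subspace $\A\subset\C$ containing $1$, and containing $\alpha$ for $D(2,1;\alpha)$, such that
\begin{equation}\label{nonres}
q^x\neq1\qquad\text{for }0\neq x\in\A .
\end{equation}
Unless otherwise stated, weights lie in
\[
X=\{\lambda\in\hs\mid(\lambda,\gamma)\in\A\text{ for all }\gamma\in\Phi\}.
\]
A condition of this kind is needed for typicality to be tested by $(\lambda+\rho,\beta)\ne0$, as it is in \cite{GLZ}. For $|q|\ne1$ and real $\alpha$ one may take $\A=\mathbb R$, which admits all real weights. For any $q$ and $\G\neq D(2,1;\alpha)$, the choice $\A=\Q$ admits the weights of all finite dimensional atypical $\G$-irreps, and in type II those of all finite dimensional $\G$-modules.

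The algebra $U_q(\G)$ has generators $e_i,f_i,K_i^{\pm1}$, with
\[
\Delta(e_i)=e_i\otimes1+K_i\otimes e_i,\qquad
\Delta(f_i)=f_i\otimes K_i^{-1}+1\otimes f_i .
\]
This differs from the convention of \cite{GLZ} by a rescaling of generators. The relations among the $e_i$, and among the $f_i$, are those in the radical of the Drinfeld pairing \cite{Yam}. Thus the $e_i$ generate the Nichols algebra $\B$ of the braiding $(-1)^{[i][j]}q^{(\alpha_i,\alpha_j)}$. Modules are graded by weights, $K_i$ acts on weight $\lambda$ by $q^{(\lambda,\alpha_i)}$, and morphisms are even. The finite dimensional modules with weights in $X$ form a ribbon category $\Cat$. We write $M(\lambda)$ and $V(\lambda)$ for the Verma module and the irrep with an even highest vector of weight $\lambda$. The set of $\lambda\in X$ with $\dim V(\lambda)<\infty$ is $D^+$.

For $Y\in\Cat$ and $u\in\End(M\otimes Y)$, the partial $q$-supertrace is
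\[
\Str_Y(u)=(I\otimes\str)\big[(I\otimes q^{-2h_\rho})\,u\big]\in\End M .
\]
It is a scalar when $M$ is a highest weight module. Supercharacters are denoted by $\sch$, and $g(q^{2\xi})$ means the value of $g\in\C[\hs]$ under $e^\gamma\mapsto q^{2(\gamma,\xi)}$. The ribbon twist $v$ and the Casimir invariants $z_Y=\Str_Y(R^TR)$ act on a highest weight module of weight $\lambda$ by the well-known scalars
\begin{equation}\label{eig}
v=q^{C(\lambda)},\quad C(\lambda)=(\lambda,\lambda+2\rho),\qquad\qquad
z_Y=(\sch Y)(q^{2(\lambda+\rho)}).
\end{equation}

An \emph{ideal} of $\Cat$ is a class of modules closed under direct summands and under tensoring with any module. A \emph{trace} on an ideal \cite{GKP} is a family of linear forms $t_M$ on $\End M$ such that
\[
t_M(uu')=t_N(u'u),\qquad t_{M\otimes Y}(u'')=t_M(\Str_Y u'')
\]
for all $u:N\to M$, $u':M\to N$ and $u''\in\End(M\otimes Y)$. It changes sign when the parity of $M$ is reversed. Applying both rules to the double braiding gives the Hopf link identity
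\begin{equation}\label{hopf}
t_M(z_N)=t_N(z_M).
\end{equation}

Finally, put
\[
D=\frac{\prod_{\gamma\in\Phi_0^+}(e^{\gamma/2}-e^{-\gamma/2})}{\prod_{\gamma\in\Phi_1^+}(e^{\gamma/2}-e^{-\gamma/2})},\qquad
\omega(\xi)=\frac{\prod_{\gamma\in\Phi_0^+}[(\xi,\gamma)]_q}{\prod_{\gamma\in\Phi_1^+}[(\xi,\gamma)]_q},\qquad
A_\xi=\sum_{w\in W}\varepsilon(w)e^{w\xi},
\]
where $\varepsilon(w)=\pm1$ is defined by $wD=\varepsilon(w)D$. Then $\omega(w\xi)=\varepsilon(w)\omega(\xi)$ and $A_\xi(q^{2\eta})=A_\eta(q^{2\xi})$. Also $\omega(\xi)=c_0D(q^{2\xi})$, where $c_0$ is a power of $q-q^{-1}$.

\section{Atypicality Indices and Projective Modules}

We first check that characters do not change at our value of $q$, which may be algebraic.

\begin{Proposition}\label{char}
The algebra $\B$ and the irreps $V(\lambda)$, $\lambda\in X$, have the same characters as their classical counterparts.
\end{Proposition}

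\begin{proof}
For formal $\hbar$ this is proved in \cite{Yam} for $\B$ and in \cite{Geer} for $V(\lambda)$, with any choice of simple roots. (The diagram of $gl(n|n)$ may be regarded as part of one for $sl(n+1|n)$.) The dimensions in question are ranks of matrices whose entries are entire in $\hbar$. We must show that they take their generic values at the given $\hbar$.

Let $\Gamma\subset\A$ be the group generated by the numbers $(\alpha_i,\alpha_j)$ and $(\lambda,\alpha_i)$. Adjoin a generator $e_*$ to the $e_i$. For $\chi$ in the torus $\Hom(\Gamma,\C^*)$, let $\B_\chi$ be the Nichols algebra with braiding
\[
q_{ij}=(-1)^{[i][j]}\chi((\alpha_i,\alpha_j)),\qquad q_{i*}=q_{*i}=\chi(-(\lambda,\alpha_i)),\qquad q_{**}=1 .
\]
Take $\chi=\chi_\hbar:x\mapsto e^{\hbar x}$. The part of $\B_\chi$ of degree zero in $e_*$ is $\B$. The part of degree one is a Hopf bimodule over $\B$, so it equals $N\otimes\B$, where $N$ is the $U_q(\G)$-module generated by $e_*$ (cf.\ \cite{Ros}). A vector of $N$ killed by all $f_i$ is primitive, and hence is a multiple of $e_*$. So $N$ is the irrep of lowest weight $-\lambda$, and the Hilbert series of $\B_\chi$ determines both characters.

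We use two theorems. By Kapranov and Schechtman \cite[Corollary 3.3.5]{KS}, the part of $\mathrm{Tor}^{\B_\chi}(\C,\C)$ of multidegree $(n_i)$ is, after a fixed regrading, the intersection cohomology of $\prod_i\mathrm{Sym}^{n_i}\C$. The coefficients are the rank one local system on configurations of distinct coloured points with monodromies $-q_{ii}$ and $q_{ij}q_{ji}$. (Their statement is the direct image of this one under the finite map which forgets colours.) By Budur and Wang \cite[section 1.4]{BW}, the rank one local systems on an open subset of a smooth variety for which $\dim IH^j$ has a given value form a Boolean combination of finitely many torsion translates of subtori.

The Euler characteristics of $\mathrm{Tor}$ are the coefficients of the inverse Hilbert series. So each coefficient of the Hilbert series is constant in $\chi$ off finitely many proper torsion translates of subtori. An injective $\chi$ lies on no such translate. Now $\chi_\hbar$ is injective by (\ref{nonres}), and so is $\chi_{\hbar'}$ for all but countably many $\hbar'$. Hence the dimensions at $\hbar$ are the generic ones.
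\end{proof}

\begin{Definition}
The atypicality index $a_\lambda$ is the largest number of linearly independent, mutually orthogonal isotropic roots orthogonal to $\lambda+\rho$. The weight $\lambda$ is typical if $a_\lambda=0$.
\end{Definition}

For type I and $\lambda\in D^+$ this is the index of \cite{GLZ}. We recall some classical facts \cite{Kac,Mus}, which apply by Proposition \ref{char}. A weight in $X$ which is integral for the even roots, and lies far enough inside the dominant chamber, belongs to $D^+$. If $\mu\in D^+$ is typical, then $\mu+\rho$ is orthogonal to no root, and
\begin{equation}\label{kac}
D\,\sch V(\mu)=A_{\mu+\rho}.
\end{equation}
The other weights with the same classical central character as $\mu$ are $w(\mu+\rho)-\rho$, $w\ne1$. They are lower than $\mu$ and are not in $D^+$.

Let $\Oc$ be the category of finite length modules whose factors are, up to parity, of the form $V(\lambda)$ with $\lambda\in X$.

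\begin{Lemma}\label{proj}
Let $\mu\in D^+$ be typical. Then $M(\mu)$ is projective in $\Oc$, and $V(\mu)$ occurs in no other Verma module. Moreover $V(\mu)$ is projective in $\Cat$ and is the largest finite dimensional quotient of $M(\mu)$.
\end{Lemma}

\begin{proof}
By Proposition \ref{char}, Verma modules have their classical composition factors. A non-split extension of two irreps, or its contravariant dual, is a highest weight module. So there are no self-extensions, and $\Oc$ splits according to classical central characters. In the summand containing $V(\mu)$, no weight exceeds $\mu$, and $V(\mu)$ is up to parity the only finite dimensional irrep. All assertions follow.
\end{proof}

Let $T$ be the torus with coordinates $q^{(\lambda,\alpha_i)}$, $\lambda\in\hs$. For $Y\in\Cat$, let $Z_Y$ be the set of $\lambda$ such that $\lambda$ and all $\lambda+\gamma$, with $\gamma$ a weight of $Y$, are typical elements of $D^+$.

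\begin{Lemma}\label{dense}
The image of $Z_Y$ is Zariski dense in $T$. In particular, a non-zero $g\in\C[\hs]$ with exponents in one coset of $\Z\Phi$ cannot vanish at all the points $q^{2(\lambda+\rho)}$, $\lambda\in Z_Y$.
\end{Lemma}

\begin{proof}
Choose a basis $\eta_j\in X$ of $\hs$ consisting of strictly dominant integral weights, all close in direction to a weight orthogonal to no root. Then $\sum n_j\eta_j\in Z_Y$ when all the integers $n_j$ are large. By (\ref{nonres}), the characters $(n_j)\mapsto q^{(\sum n_j\eta_j,\gamma)}$, $\gamma\in\Z\Phi$, are distinct. They are therefore linearly independent on this set.
\end{proof}

For type I the next statement is known, and the Hopf link argument in its proof is taken from \cite{GP,GPT}.

\begin{Proposition}\label{typ}
The projective modules of $\Cat$ carry a trace $t$ with $t_{V(\mu)}(I)=\omega(\mu+\rho)$ for all typical $\mu\in D^+$.
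\end{Proposition}

\begin{proof}
Let $V$ be a typical irrep. The maps $V\otimes V^*\otimes Y\to Y$ show that $\Cat$ has enough projectives, and that each of them is a summand of some $V\otimes Y'$. Projectives in a tensor category are injective, so the projective cover $P_0$ of the trivial module has an irreducible socle $S$. By \cite{GKP2}, a locally finite pivotal tensor category with enough projectives has a non-zero trace on its projectives if $S$ is trivial.

Counting the summands $P_0$ of $V\otimes Y$ in two ways gives
\[
\dim\Hom(V^*\otimes S,Y)=\dim\Hom(S,V\otimes Y)=\dim\Hom(V\otimes Y,\C)=\dim\Hom(Y,V^*)
\]
for every irrep $Y$. As $V^*\otimes S$ is projective, this says that $V^*\otimes S\cong V^*$. So $S$ is trivial and a non-zero trace $t$ exists. It is non-zero on $V$, because $V$ generates the ideal.

Put $r(\mu)=t_{V(\mu)}(I)/\omega(\mu+\rho)$. By (\ref{eig}), (\ref{hopf}) and (\ref{kac}),
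\[
\big(r(\mu)-r(\lambda)\big)\,A_{\mu+\rho}(q^{2(\lambda+\rho)})=0
\]
for typical $\lambda,\mu\in D^+$. Given $\mu$ and $\mu'$, Lemma \ref{dense} provides a $\lambda$ at which $A_{\mu+\rho}A_{\mu'+\rho}$ does not vanish. So $r$ is a non-zero constant, and we rescale $t$.
\end{proof}

If the weights of $M\in\Oc$ lie in $\lambda+\Z\Phi$, each eigenvalue of $v$ on $M$ is $q^C$ for a unique $C\in C(\lambda)+\A$. For $c\in\C$, define $v^c$ by functional calculus, using the branch of $x^c$ which sends $q^C$ to $q^{cC}$. Extend this to $\Oc$ by direct sums.

\begin{Definition}
Suppose that $g\in\C[\hs]$ and that $Dg=\sum_\xi b_\xi e^\xi$ is a finite sum. Put
\begin{equation}\label{bracket}
\langle g\rangle_c=\frac1{|W|}\,\lim_{\eta\to0}\ \sum_\xi b_\xi\,
q^{c[(\xi+\eta,\xi+\eta)-(\rho,\rho)]}\,\omega(\xi+\eta),
\end{equation}
provided that the sum is holomorphic in $\eta\in\hs$ at $\eta=0$.
\end{Definition}

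Single terms of (\ref{bracket}) may have poles. Similar limits occur in the extended eigenvalue formula of \cite{GLZ,GLZ2} and, for quantum $sl(2)$ at roots of unity, in \cite{CMR}.

\begin{Theorem}\label{projtrace}
For every projective $N\in\Cat$ and every $c\in\C$, the number $\langle\sch N\rangle_c$ is defined and equals $t_N(v^c)$.
\end{Theorem}

\begin{proof}
We may take $N$ indecomposable. It is the image of an idempotent $P\in\End(V(\mu)\otimes Y)$, where $\mu$ is typical and $Y=V(\mu)^*\otimes N$. Below, $\gamma$ runs over the distinct weights of $Y$, which lie in one coset of $\Z\Phi$.

\emph{Step 1.} For any $\lambda\in\hs$, let $E(\lambda)=\End(M(\lambda)\otimes Y)$, and let $S_\gamma(\lambda)\subset M(\lambda)\otimes Y$ be the space of singular vectors of weight $\lambda+\gamma$. The algebra $E(\lambda)$ is identified with the space of even singular vectors of weight $\lambda$ in $M(\lambda)\otimes Y\otimes Y^*$. So all these spaces are kernels of finite matrices with entries regular on $T$. On a dense open set $T^\circ\subset T$ they have their minimal dimensions and form vector bundles. Shrink $T^\circ$ so that $\omega(\lambda+\rho)$ and all $\omega(\lambda+\gamma+\rho)$ are regular on it.

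For $\lambda\in Z_Y$, Lemma \ref{proj} splits the Verma flag of $M(\lambda)\otimes Y$:
\begin{equation}\label{split}
M(\lambda)\otimes Y=\bigoplus_\gamma M(\lambda+\gamma)\otimes S_\gamma(\lambda),\qquad S_\gamma(\lambda)\cong Y_\gamma .
\end{equation}
By adjunction and Lemma \ref{proj}, the largest finite dimensional quotient of $M(\lambda)\otimes Y$ is $V(\lambda)\otimes Y$, for any typical $\lambda\in D^+$. Passing to this quotient in (\ref{split}) and applying $t$, we get
\begin{equation}\label{generic}
\omega(\lambda+\rho)\Str_Y(u)=\sum_\gamma\str\big(u|_{S_\gamma(\lambda)}\big)\,\omega(\lambda+\gamma+\rho),\qquad u\in E(\lambda).
\end{equation}
By Lemma \ref{dense}, (\ref{generic}) holds on all of $T^\circ$. Likewise (\ref{split}) holds off a countable union of proper subvarieties, since in each weight it is an open condition.

\emph{Step 2.} By (\ref{split}), the minimal dimension of $E(\lambda)$ is the dimension of the even zero weight space of $Y\otimes Y^*$. By Lemma \ref{proj},
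\[
\dim E(\mu)=[M(\mu)\otimes Y\otimes Y^*:V(\mu)]
\]
is the same number. So the $E(\lambda)$ form a holomorphic bundle of algebras near $\mu$.

The homomorphism $E(\mu)\to\End(V(\mu)\otimes Y)$ preserves $\Str_Y$. It is onto, because $M(\mu)\otimes Y$ is projective. Lift $P$ to an idempotent of $E(\mu)$, extend this to a holomorphic section, and take the spectral projection for the eigenvalues near $1$. This gives a holomorphic family of idempotents $p(\lambda)$ such that $p(\mu)$ lifts $P$.

Where (\ref{split}) holds, the image of $p(\lambda)$ has supercharacter $D^{-1}\sum_\gamma n_\gamma e^{\lambda+\gamma+\rho}$, with $n_\gamma=\str(p(\lambda)|_{S_\gamma(\lambda)})$. The ranks of $p(\lambda)$ on the weight spaces are constant, so the $n_\gamma$ do not depend on $\lambda$.

Let $u$ be either $v^c$ or $z_{V(\nu)}$. It defines a holomorphic section of $E(\lambda)$ near $\mu$, acting on $S_\gamma(\lambda)$ by a scalar $u(\lambda+\gamma)$ given by (\ref{eig}). Apply (\ref{generic}) to $p(\lambda)u$. The left side is holomorphic at $\mu$, with value $t_N(u)$. Hence
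\begin{equation}\label{limit}
t_N(u)=\lim_{\eta\to0}\sum_\gamma n_\gamma\,u(\mu+\gamma+\eta)\,\omega(\mu+\gamma+\rho+\eta),
\end{equation}
and the sum is holomorphic at $\eta=0$.

\emph{Step 3.} Take $u=z_{V(\nu)}$ with $\nu\in D^+$ typical. By (\ref{kac}), the right side of (\ref{limit}) is
$c_0\sum_\gamma n_\gamma A_{\mu+\gamma+\rho}(q^{2(\nu+\rho)})$.
By (\ref{hopf}), the left side is $c_0(D\sch N)(q^{2(\nu+\rho)})$. Clearing the denominator of $D$ and using Lemma \ref{dense}, we obtain
\[
D\sch N=\sum_\gamma n_\gamma A_{\mu+\gamma+\rho}.
\]
Now take $u=v^c$, and let $G(\eta)$ be the sum in (\ref{limit}). By the last formula, the sum in (\ref{bracket}) for $g=\sch N$ equals $\sum_{w\in W}G(w^{-1}\eta)$. This is holomorphic at $0$, with value $|W|\,t_N(v^c)$.
\end{proof}

\section{A Quantum Duflo--Serganova Functor}

If $\G$ has isotropic roots, then it has an isotropic simple root $\beta$. Put
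\[
\Phi'=\{\gamma\in\Phi\mid(\gamma,\beta)=0,\ \gamma\ne\pm\beta\}.
\]
By inspection, $\beta$ is not in the span of $\Phi'$. The image of $\Phi'$ in $\beta^\perp/\C\beta$ is the root system of the Duflo--Serganova reduction $\G'$ \cite{DS}:
\[
\begin{array}{c|ccccc}
\G&gl(m|n)&osp(m|2n)&D(2,1;\alpha)&G(3)&F(4)\\ \hline
\G'&gl(m-1|n-1)&osp(m-2|2n-2)&\C&sl(2)&sl(3)
\end{array}
\]
We give $\G'$ the induced form and positive roots, and keep the same $\A$. Its data are marked by primes.

The action of the subalgebra $sl(1|1)$ attached to $\beta$ splits the positive roots not orthogonal to $\beta$ into pairs
\begin{equation}\label{pairs}
\{\gamma,\gamma+\beta\},\qquad\text{one even and one odd.}
\end{equation}
Hence $\rho\in\beta^\perp$ and its image is $\rho'$. Let $\ds$ be the homomorphism of group algebras induced by $\hs\to\hs/\C\beta$. Let $e,f$ be the generators attached to $\beta$, so that $e^2=f^2=0$.

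\begin{Theorem}\label{functor}
The assignment $\F(M)=\ker e/\mathrm{im}\,e$ extends to a ribbon functor $\F:\Cat\to\Cat'$, with $\sch\F(M)=\ds(\sch M)$.
\end{Theorem}

\begin{proof}
\emph{Step 1.} Let $\V$ be the category of $X$-graded superspaces with braiding $a\otimes b\mapsto(-1)^{[a][b]}q^{(\lambda,\mu)}b\otimes a$, for $a,b$ of weights $\lambda,\mu$. As a braided category, $\Cat$ consists of the finite dimensional Yetter--Drinfeld modules over $\B$ in $\V$ \cite{Maj}. The $e_i$ give the action and the $f_i$ give the coaction.

Let $\B_\beta=\C[e]/(e^2)$, and let $\V_\beta$ be the category of all Yetter--Drinfeld modules over $\B_\beta$ in $\V$. The Hopf algebra $\B$ projects onto its Hopf subalgebra $\B_\beta$. By Bespalov's theorem \cite{Bes}, the algebra $K$ of coinvariants is a Hopf algebra in $\V_\beta$, with $e$ acting by the braided commutator, and $\B=K\#\B_\beta$. Moreover the Yetter--Drinfeld modules over $\B$ in $\V$, and those over $K$ in $\V_\beta$, form the same braided category.

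For $M\in\V_\beta$ put $H(M)=\ker e/\mathrm{im}\,e$. The operator $ef+fe$ acts on weight $\lambda$ by $[(\lambda,\beta)]_q$. So by (\ref{nonres}), the weights of $H(M)$ lie in $\beta^\perp$. On a tensor product, $e$ acts by $e\otimes1+K_\beta\otimes e$, and $K_\beta$ is diagonalizable and commutes with $e$. The K\"unneth theorem therefore gives $H(M)\otimes H(N)\cong H(M\otimes N)$. The braiding of $\V_\beta$ differs from that of $\V$ by a term in which $e$ acts on one factor, and this term vanishes on $\ker e\otimes\ker e$. After reducing weights modulo $\beta$, we thus have a braided monoidal functor $H:\V_\beta\to\V'$.

It follows that $H(K)$ is a Hopf algebra in $\V'$, and that $H$ induces a braided monoidal functor from $\Cat$ to the Yetter--Drinfeld modules over $H(K)$. We show next that $H(K)\cong\B'$.

\emph{Step 2.} We use the PBW theorem for $\B$ in the following form \cite{AAY,HY,Ang}. For each convex order of the indivisible positive roots there are root vectors $e_\gamma$ whose ordered monomials form a basis. For isotropic $\gamma$ one has $e_\gamma^2=0$, and the other exponents are unrestricted. If $\gamma<\gamma'$, the braided commutator $[e_\gamma,e_{\gamma'}]$ is a combination of ordered monomials in the roots strictly between $\gamma$ and $\gamma'$.

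Expand roots in simple roots. Let $b(\gamma)$ be the coefficient of $\beta$, and $s(\gamma)$ the sum of the other coefficients. Let $l$ be a generic real linear form with $l(\beta)=0$. Order the roots by the value of
\[
(l-\epsilon b)/(s+\epsilon^2b)
\]
for small $\epsilon>0$. This order is convex and starts with $\beta$. The remaining roots fall into consecutive classes $J$, ordered by $l/s$. Each class consists of roots which are positive multiples of one another modulo $\beta$. The ordered monomials in a class span a subalgebra $\B_J$.

The skew derivation $\partial=[e,\cdot\,]$ preserves each $\B_J$. Indeed, let $\gamma\in J$. A monomial in $\partial e_\gamma$ has weight $\gamma+\beta$, on which $l/s$ has the same value as on $\gamma$. None of its factors is $e$, and none has a larger value of $l/s$. So all its factors belong to $J$.

Multiplication now gives two factorizations of the complex $(\B,\partial)$:
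\[
K\otimes\B_\beta\cong\B\cong\B_\beta\otimes\bigotimes_J\B_J,\qquad\partial\B_\beta=0 .
\]
Hence $H(K)$ has the character of $\bigotimes_JH(\B_J)$. Each factor contains the class of $1$, so each factor has its weights in $\beta^\perp$. If the roots in $J$ are not orthogonal to $\beta$, then no non-zero weight of $\B_J$ is, and $H(\B_J)=\C$. Otherwise $J$ is a single root of $\Phi'$, and $\partial\B_J=0$ for reasons of weight. Thus $H(K)$ has the character of $\B'$.

The elements of $H(K)$ whose weights are the simple roots of $\Phi'$ are primitive, again for reasons of weight. Their braiding is that of the generators of $\B'$. The subalgebra they generate therefore maps onto the Nichols algebra $\B'$. Comparing characters, we get $H(K)\cong\B'$ as Hopf algebras. This gives a braided monoidal functor $\F:\Cat\to\Cat'$.

\emph{Step 3.} The two evaluation maps of a module differ by the graded flip and the operator $q^{-2h_\rho}$. On weights in $\beta^\perp$ this operator equals $q^{-2h_{\rho'}}$. So $\F$ preserves both dualities, and hence the twist. The formula for $\sch\F(M)$ is the invariance of the Euler characteristic.
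\end{proof}

Since $C(\lambda)=C'(\bar\lambda)$ for $\lambda\in\beta^\perp$ with image $\bar\lambda$, the functor $\F$ also preserves $v^c$.

We now iterate, choosing roots $\beta_1,\beta_2,\dots$ once and for all. This gives superalgebras $\G^{(k)}$, ribbon functors $\F_k$ and maps $\ds_k$, with $\G^{(0)}=\G$. The data of $\G^{(k)}$ carry the superscript $(k)$.

\begin{Lemma}\label{typical}
If $\mu\in D^+$ and $a_\mu=k$, then $\F_kV(\mu)$ is a direct sum of typical irreps.
\end{Lemma}

\begin{proof}
By Lemma \ref{proj} it suffices to show that all composition factors are typical. This is clear if $k=0$, or if $\G^{(k)}$ has no isotropic roots. So let $\G$ be $gl(m|n)$ or $osp(m|2n)$, and let $k>0$.

The highest weight $\bar\lambda$ of a factor is the image of some $\lambda\in X$ orthogonal to $\beta_1,\dots,\beta_k$. Clearly $a_\lambda\ge k+a_{\bar\lambda}$. Since $\F_k(z_Y)=z_{\F_kY}$, formula (\ref{eig}) gives
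\[
(\sch Y)(q^{2(\lambda+\rho)})=(\sch Y)(q^{2(\mu+\rho)})\qquad\text{for all }Y\in\Cat .
\]
Let $\psi^r$ be the Adams operation $e^\gamma\mapsto e^{r\gamma}$. It sends a classical supercharacter to an integer combination of supercharacters. By Proposition \ref{char}, we may therefore replace $\sch Y$ by $\psi^r$ of the supercharacter of the vector module.

Put $x_i=(\lambda+\rho,\epsilon_i)$ and $y_j=(\lambda+\rho,\delta_j)$ in the standard basis. For $gl(m|n)$, we find that the sums $\sum_iq^{2rx_i}-\sum_jq^{2ry_j}$, $r\geq1$, are the same for $\lambda$ as for $\mu$. By Vandermonde's determinant and (\ref{nonres}), these sums determine the largest number of disjoint pairs with $x_i=y_j$, which is $a_\lambda$. For $osp(m|2n)$ the same argument applies to the numbers $\pm x_i$, $\pm y_j$. So $a_\lambda=a_\mu=k$, and $a_{\bar\lambda}=0$.
\end{proof}

\section{The $q$-Supertrace Formula}

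The map $\ds_k$ is also the effect on supercharacters of the classical Duflo--Serganova functor of rank $k$. By Proposition \ref{char}, we may therefore quote the following classical result.

\begin{Proposition}\label{classical}
Let $\lambda\in D^+$ and $k=a_\lambda$. Then $\ds_j\sch V(\lambda)=0$ for $j>k$, and
\begin{equation}\label{core}
\ds_k\sch V(\lambda)=\kappa'\,\sch V^{(k)}(\lambda^\circ)+\kappa''\,\iota\big(\sch V^{(k)}(\lambda^\circ)\big).
\end{equation}
Here $\lambda^\circ$ is a typical dominant weight of $\G^{(k)}$, and $\iota$ is an involutive isometry preserving its even and odd roots. The integers $\kappa'$ and $\kappa(\lambda)=\kappa'+\kappa''$ are non-zero. One may take $\kappa''=0$ unless $\G$ is $osp(2m|2n)$ with $m\geq2$, $D(2,1;\alpha)$ or $F(4)$.
\end{Proposition}

For $gl$ and $osp$ this is \cite[Theorem 2.1, Corollary 2.2, Theorem 2.3]{Ser}; see also \cite[section 3]{Kuj}. Those papers use integral weights, and every atypical weight in $D^+$ is integral up to a multiple of the supertrace. For the exceptional superalgebras $k\le1$. There the statement combines the description of central characters in \cite{DS,GHSS} with the non-vanishing of the superdimension of atypical irreps \cite{Ger,Mar}.

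\begin{Definition}
The modified $q$-dimension of $V(\lambda)$, for $\lambda\in D^+$ with $a_\lambda=k$, is the non-zero number
\[
d(\lambda)=\kappa(\lambda)\,\omega^{(k)}(\lambda^\circ+\rho^{(k)}).
\]
\end{Definition}

The map $\iota$ multiplies $D^{(k)}$ and $\omega^{(k)}$ by the same sign, so it preserves the bracket (\ref{bracket}). Thus (\ref{kac}) and (\ref{core}) give
\begin{equation}\label{dbracket}
d(\lambda)=\langle\ds_k\sch V(\lambda)\rangle^{(k)}_0 .
\end{equation}

\begin{Theorem}\label{main}
Let $\mu\in D^+$, $k=a_\mu$ and $Y\in\Cat$. Let $P$ be any idempotent endomorphism of $V(\mu)\otimes Y$, with image $N$. Then for all $c\in\C$,
\begin{equation}\label{mainformula}
\Str_Y(P\,v^c)=\frac{\langle\ds_k\sch N\rangle^{(k)}_c}{d(\mu)} .
\end{equation}
If $N\cong V(\nu)\otimes S$ for a non-zero multiplicity superspace $S$, then $a_\nu\le a_\mu$ and
\begin{equation}\label{irrformula}
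\Str_Y(P)=\begin{cases}\sdim S\cdot d(\nu)/d(\mu),&a_\nu=a_\mu,\\ 0,&a_\nu<a_\mu.\end{cases}
\end{equation}
\end{Theorem}

\begin{proof}
The modules $M$ for which $\F_kM$ is projective form an ideal $\mathcal I_k$. It contains $V(\mu)$ by Lemma \ref{typical}, and so it contains $N$. As $\F_k$ is a ribbon functor, the formula
\[
\tau^k_M(u)=t^{(k)}_{\F_kM}(\F_ku)
\]
defines a trace on $\mathcal I_k$. By Theorems \ref{projtrace} and \ref{functor},
\[
\tau^k_M(v^c)=\langle\ds_k\sch M\rangle^{(k)}_c .
\]
In particular $\tau^k_{V(\mu)}(I)=d(\mu)$, by (\ref{dbracket}). The two rules for a trace give $d(\mu)\Str_Y(Pv^c)=\tau^k_N(v^c)$, which is (\ref{mainformula}).

Now let $V(\nu)\in\mathcal I_k$, and suppose that $a_\nu>k$. Put $g=\ds_k\sch V(\nu)$. By Theorem \ref{projtrace}, $D^{(k)}g$ is a finite sum. Reduction modulo $\beta_{k+1}$ kills the denominator of $D^{(k)}$ but not its numerator, so it kills $g$. Then $\ds_{a_\nu}\sch V(\nu)=0$, contrary to $d(\nu)\ne0$. Hence $a_\nu\le k$. Formula (\ref{irrformula}) follows from (\ref{mainformula}), (\ref{dbracket}) and Proposition \ref{classical}.
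\end{proof}

The following is the conjecture of \cite{GKP}, in the form stated in \cite{Kuj}, with $U_q(\G)$ in place of $\G$.

\begin{Corollary}\label{KW}
For every $\mu\in D^+$, the ideal generated by $V(\mu)$ has a trace which is non-zero on $V(\mu)$. An irrep $V(\nu)$ lies in this ideal if and only if $a_\nu\le a_\mu$. The trace is non-zero on $V(\nu)$ if and only if $a_\nu=a_\mu$.
\end{Corollary}

\begin{proof}
It remains to show that $V(\nu)$ lies in the ideal when $j=a_\nu\le a_\mu$. For $j=0$ this holds because $V(\nu)$ is projective. If $\G$ is exceptional and $a_\mu=1$, then $\mathcal I_1=\Cat$. So $d(\mu)$ is a multiple of the ordinary $q$-superdimension of $V(\mu)$. The latter is then non-zero, and $V(\mu)$ generates $\Cat$.

For $gl$ and $osp$, consider weights $\xi$ orthogonal to $\beta_1,\dots,\beta_j$, with $\xi-\rho$ integral, which are far from the hyperplanes of all roots other than $\pm\beta_1,\dots,\pm\beta_j$. The dominant $W$-conjugate of such a $\xi$ is $\lambda+\rho$, with $\lambda\in D^+$ and $a_\lambda=j$. Both $\ds_j\sch V(\mu)$ and $\ds_j\sch V(\nu)$ are non-zero. By the argument of Lemma \ref{dense}, we can therefore choose $\xi$ so that $z_{V(\mu)}$ and $z_{V(\nu)}$ are non-zero on $V(\lambda)$. By (\ref{hopf}) for the trace $\tau^j$, the operator $z_{V(\lambda)}$ is then non-zero on $V(\nu)$.

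An irrep $V$ on which $z_Y\neq0$ is a summand of $V\otimes Y\otimes Y^*$. So $V(\nu)$ lies in the ideal of $V(\lambda)$, which lies in the ideal of $V(\mu)$.
\end{proof}

\subsection*{The type-I case}

Take the distinguished simple roots. As in \cite{GLZ}, put
\[
D_q^0(\lambda)=\prod_{\gamma\in\Phi_0^+}\frac{[(\lambda+\rho,\gamma)]_q}{[(\rho,\gamma)]_q},\qquad
\Phi_1^+(\lambda)=\{\beta\in\Phi_1^+\mid(\lambda+\rho,\beta)\ne0\}.
\]
Let $\lambda\in D^+$ be an atypical weight of $gl(m|n)$, with $(\epsilon_i,\epsilon_j)=-(\delta_i,\delta_j)=\delta_{ij}$. The numbers $x_i=(\lambda+\rho,\epsilon_i)$ and $y_j=(\lambda+\rho,\delta_j)$ lie in one coset of $\Z$. Call a point of this coset a \emph{cross} if it occurs among both the $x_i$ and the $y_j$, a \emph{core point} if it occurs in one list only, and \emph{vacant} otherwise. There are $a_\lambda$ crosses.

\begin{Definition}
The hook of a cross $p$ is the number of crosses in the shortest interval $[p,p']$ containing equally many crosses and vacant points. Let $h(\lambda)$ be the product of the hooks. For typical weights, and for all weights of $osp(2|2n)$, put $h(\lambda)=1$.
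\end{Definition}

This is the forest factorial of the cup diagram of $\lambda$ \cite{HW}.

\begin{Theorem}\label{typeI}
Let $\G$ be of type I. Then $\kappa(\lambda)=\pm a_\lambda!/h(\lambda)$ for all $\lambda\in D^+$. Let $\mu,\nu\in D^+$ and $Y\in\Cat$. Let $P[\nu]$ project $V(\mu)\otimes Y$ onto a direct summand consisting of $m_\nu$ copies of $V(\nu)$, with highest vectors of parity $[\nu]$. Then
\begin{equation}\label{product}
\Str_Y P[\nu]=\delta_{a_\mu,a_\nu}\,(-1)^{[\nu]}\,m_\nu\,\frac{h(\mu)}{h(\nu)}\cdot
\frac{\prod_{\beta\in\Phi_1^+(\mu)}[(\mu+\rho,\beta)]_q}{\prod_{\beta\in\Phi_1^+(\nu)}[(\nu+\rho,\beta)]_q}\cdot
\frac{D_q^0(\nu)}{D_q^0(\mu)} .
\end{equation}
\end{Theorem}

For $a_\mu=a_\nu=0$ this is the formula of \cite[Theorem 1]{GLZ}.

\begin{proof}
Let $\omega_*(\xi)$ be $\omega(\xi)$ with its vanishing denominators omitted. By (\ref{irrformula}), formula (\ref{product}) will follow from
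\begin{equation}\label{dtypeI}
d(\lambda)=\frac{k!}{h(\lambda)}\,\omega_*(\lambda+\rho),\qquad k=a_\lambda .
\end{equation}
We may assume $k>0$. Choose $w\in W$ so that $\xi=w(\lambda+\rho)$ is orthogonal to $\beta_1,\dots,\beta_k$ and has dominant image $\bar\xi$. For $gl(m|n)$, where $\beta_s=\epsilon_{m+1-s}-\delta_s$, two choices differ by a simultaneous permutation of $\epsilon$'s and $\delta$'s. So the sign $\varepsilon_\lambda=\varepsilon(w)$ is well defined.

In type I the group $W$ permutes $\Phi_1^+$, and $\xi$ is orthogonal to no even root. The factors of $\omega_*(\xi)$ belonging to the pairs (\ref{pairs}) cancel at each stage of the reduction. Hence $\omega_*(\lambda+\rho)=\varepsilon_\lambda\,\omega^{(k)}(\bar\xi)$. By (\ref{core}) with $\kappa''=0$, both (\ref{dtypeI}) and the value of $\kappa(\lambda)$ follow from this claim:
\begin{equation}\label{claim}
\text{the coefficient of $e^{\bar\xi}$ in $D^{(k)}\ds_k\sch V(\lambda)$ is $\varepsilon_\lambda\,k!/h(\lambda)$.}
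\end{equation}

Expand $D$ as a series in the $e^{-\alpha_i}$. Since $\beta_1$ is simple, $(1-e^{-\beta_1})D\sch V(\lambda)$ has finitely many terms on each line parallel to $\beta_1$. By (\ref{pairs}), its reduction modulo $\beta_1$ is $D'\ds\sch V(\lambda)$. A coefficient of the latter is therefore the eventual value of the coefficients of $D\sch V(\lambda)$ along the corresponding line, in the direction $-\beta_1$. Iterating, the coefficient in (\ref{claim}) equals the coefficient of
\begin{equation}\label{far}
e^{\xi-n_1\beta_1-\dots-n_k\beta_k}\quad\text{in }D\sch V(\lambda),\qquad n_1\gg\dots\gg n_k\gg0 .
\end{equation}

For $osp(2|2n)$ we have $k=1$, and the character formula of \cite{VdJ} reads
$D\sch V(\lambda)=\varepsilon_\lambda\sum_{j\ge0}A_{\xi-j\beta_1}$.
The coefficient (\ref{far}) is $\varepsilon_\lambda$, as claimed.

For $gl(m|n)$, consider the weights $\zeta\in D^+$ with the same core points as $\lambda$, in the same lists. Delete the core points and renumber the remaining points by $\Z$. Each $\zeta$ then becomes a $k$-subset of $\Z$, that is, a weight in the principal block of $gl(k|k)$. The multiplicity of $V(\zeta')$ in the Kac module $K(\zeta)$ depends only on the two subsets \cite{Bru,MS}.

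The parity of this composition factor is that of the total displacement of the crosses from $\zeta'$ to $\zeta$. The sign $\varepsilon_\zeta$ changes whenever a cross passes a core point. So the product of $\varepsilon_\zeta\varepsilon_{\zeta'}$ with the parity sign depends only on the displacement after renumbering. The unitriangular matrix expressing the $\varepsilon_\zeta\sch K(\zeta)$ through the $\varepsilon_{\zeta'}\sch V(\zeta')$ is therefore the same as for $gl(k|k)$, where all $\varepsilon_\zeta=1$. Since $D\sch K(\zeta)=A_{\zeta+\rho}$, inverting it gives
\[
\varepsilon_\lambda D\sch V(\lambda)=\sum_\zeta p_{\lambda\zeta}\,\varepsilon_\zeta A_{\zeta+\rho},
\]
with the same numbers $p_{\lambda\zeta}$ as for $gl(k|k)$.

The coefficient (\ref{far}) is $\varepsilon_\lambda p_{\lambda\zeta}$, where $\zeta$ is obtained by moving the crosses $n_1,\dots,n_k$ steps to the left. So it suffices to prove (\ref{claim}) for $gl(k|k)$. There $\ds_k\sch V(\lambda)=\sdim V(\lambda)$. The superdimension formula of Weissauer and Heidersdorf--Weissauer states that this equals $k!/h(\lambda)$ when the highest vector is even \cite{HW}; see also \cite{CKR}.
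\end{proof}

\section{Link Polynomials}

Let $\Lambda\in D^+$ and $k=a_\Lambda$. The braid group $B_r$ acts on $V(\Lambda)^{\otimes r}$ through the braiding. For $\theta\in B_r$ with exponent sum $e(\theta)$ and closure $\hat\theta$, put, as in \cite{GLZ},
\[
\phi(\theta)=\Str_{V(\Lambda)^{\otimes(r-1)}}(\theta),\qquad L_\Lambda(\hat\theta)=q^{-C(\Lambda)e(\theta)}\,\phi(\theta).
\]

\begin{Theorem}\label{links}
For every $\Lambda\in D^+$, the functional $\phi$ is a Markov trace and $L_\Lambda$ is an invariant of oriented links. On knots, $L_\Lambda$ equals the invariant $L^{(k)}_{\Lambda^\circ}$ of the typical $U_q(\G^{(k)})$-irrep of weight $\Lambda^\circ$. If $\kappa''=0$ in (\ref{core}), as is always the case in type I, then on links with $\ell$ components
\begin{equation}\label{reduction}
L_\Lambda=\kappa(\Lambda)^{\ell-1}\,L^{(k)}_{\Lambda^\circ}.
\end{equation}
\end{Theorem}

\begin{proof}
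We have $\phi(\theta)=\tau^k(\theta)/d(\Lambda)$, so $\phi(\theta\theta')=\phi(\theta'\theta)$. The partial $q$-supertrace of a positive or negative crossing is $v^{\pm1}=q^{\pm C(\Lambda)}$. These are the two Markov properties.

The scalar $\phi(\theta)$ is the Reshetikhin--Turaev operator of the tangle obtained by closing all strands but the first. By Theorem \ref{functor}, the same scalar is obtained when all components are coloured by $\F_kV(\Lambda)$. This module is completely reducible by Lemma \ref{typical}. As $\kappa'\ne0$, it contains $V^{(k)}(\Lambda^\circ)$ up to parity, and so $q^{C(\Lambda)}=q^{C^{(k)}(\Lambda^\circ)}$. Restrict the open component to this summand; its parity does not affect the scalar.

The operator is additive in the colour of each closed component, and changes sign when the parity of that colour is reversed. So each of the $\ell-1$ closed components may be coloured by the virtual module (\ref{core}). This proves both assertions.
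\end{proof}

\noindent{\bf Note.} If $\kappa''\ne0$, the proof expresses $L_\Lambda$ as a sum of $2^{\ell-1}$ typical invariants. Each closed component is coloured either by $V^{(k)}(\Lambda^\circ)$, with weight $\kappa'$, or by its $\iota$-twist, with weight $\kappa''$.

The next result adapts the method of Rosso and Jones \cite{RJ}. The braid generator need not be diagonalizable.

\begin{Theorem}\label{torus}
Let $\Lambda\in D^+$, $k=a_\Lambda$, $r\ge1$, $s\in\Z$ and $\ell=\gcd(r,s)$. On the torus link $T(r,s)$,
\begin{equation}\label{torusformula}
L_\Lambda(T(r,s))=\frac{q^{-rsC(\Lambda)}}{d(\Lambda)}\,
\Big\langle\big(\psi^{r/\ell}\ds_k\sch V(\Lambda)\big)^\ell\Big\rangle^{(k)}_{s/r}.
\end{equation}
\end{Theorem}

\begin{proof}
The link is the closure of $\theta^s$, where $\theta=\sigma_1\cdots\sigma_{r-1}$. The full twist $\theta^r$ acts on $V(\Lambda)^{\otimes r}$ as $q^{-rC(\Lambda)}v$. So $\pi=q^{C(\Lambda)}v^{-1/r}\theta$ satisfies $\pi^r=I$. Let $N_\zeta$ be its eigenspaces, $\zeta^r=1$. Applying (\ref{mainformula}) to each of them gives
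\[
\phi(\theta^s)=\frac{q^{-sC(\Lambda)}}{d(\Lambda)}\Big\langle\ds_k\sum_\zeta\zeta^s\sch N_\zeta\Big\rangle^{(k)}_{s/r}.
\]
The coefficients of $\sum_\zeta\zeta^s\sch N_\zeta$ are the supertraces of $\pi^s$ on the weight spaces. To compute them, let $\hbar$ vary.

By the proof of Proposition \ref{char}, the weight spaces of $\B$ and $V(\Lambda)$ have their generic dimensions at the given $\hbar$. So in suitable monomial bases, the matrices of $\theta$ and $v$ are meromorphic in $\hbar$ and regular at the given value. The same holds for $\pi$. Indeed, $v^{-1/r}$ is given by Hermite interpolation at the points $q^C$, and distinct exponents $C$ give distinct points there. As $\pi^r=I$, each supertrace takes only finitely many values, and is therefore constant.

We may thus compute in the formal deformation, where $\pi$ reduces modulo $\hbar$ to the graded cyclic permutation. Its $s$-th power has $\ell$ cycles of length $r/\ell$, so
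\[
\sum_\zeta\zeta^s\sch N_\zeta=\big(\psi^{r/\ell}\sch V(\Lambda)\big)^\ell .
\]
Since $e(\theta^s)=s(r-1)$, formula (\ref{torusformula}) follows.
\end{proof}

The braids treated in \cite[Theorem 4]{GLZ} close to connected sums of links $T(2,s)$, and $L_\Lambda$ is multiplicative under connected sum. So the case $r=2$ of (\ref{torusformula}) evaluates them for every $\Lambda\in D^+$.

\section{Examples}

\noindent{\bf Example (1): the hook factor.} For $gl(n|n)$ with $n\ge2$, take $\mu=0$, $\nu=\epsilon_1-\delta_n$, $Y=V(\nu)$ and $P[\nu]=I$. After a common shift, the crosses of $\mu$ and $\nu$ are $\{0,\dots,n-1\}$ and $\{0,\dots,n-2,n\}$. So $h(\mu)=n!$ and $h(\nu)=n!/2$. The remaining factors in (\ref{product}) cancel, and $\Str_Y(I)=2$. This agrees with $\sdim psl(n|n)=-2$, the highest root being odd. Thus the hook factor cannot be omitted.

\medskip
\noindent{\bf Example (2): a reducible summand.} For $gl(2|1)$, take $\mu=\alpha\delta_1$ typical and $Y=V(\mu)^*$. Then $d(\mu)=1/([\alpha]_q[\alpha+1]_q)$. The tensor product contains the projective cover $N$ of the trivial module, for which
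\[
D\sch N=A_\rho+A_{\rho+\epsilon_1+\epsilon_2-2\delta_1}.
\]
Taking $\eta=x\delta_1$ in (\ref{bracket}),
\[
\langle\sch N\rangle_0=\lim_{x\to0}\Big(\frac1{[x]_q[x+1]_q}+\frac1{[x]_q[x-1]_q}\Big)=-[2]_q .
\]
The projection onto $N$ therefore has partial $q$-supertrace $-[2]_q[\alpha]_q[\alpha+1]_q$. The complementary summand is the typical irrep $V(\epsilon_1-\delta_1)$ with odd highest vector. Formula (\ref{product}) gives it the opposite value, in agreement with $\Str_Y(I)=0$.

\medskip
\noindent{\bf Example (3): atypical irreps of $U_q[gl(m|n)]$.} Let $k=a_\Lambda<\min(m,n)$. By (\ref{reduction}), $L_\Lambda$ is $(\pm k!/h(\Lambda))^{\ell-1}$ times a specialization of one of the two-variable polynomials of \cite{GLZ} for $gl(m-k|n-k)$. For instance, let $m=n$ and $k=n-1$, and let $x$ and $y$ be the two core points. The typical invariant of $gl(1|1)$ is the Conway polynomial $\nabla$ \cite{KaS}, so
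\[
L_\Lambda=\Big(\varepsilon_\Lambda\,\frac{(n-1)!}{h(\Lambda)}\Big)^{\ell-1}\nabla(q^{x-y}-q^{y-x}).
\]

\medskip
\noindent{\bf Example (4): other superalgebras.} On knots, the atypical irreps of $osp(2|2n)$, $G(3)$ and $F(4)$ give normalized coloured invariants of $sp(2n-2)$, $sl(2)$ and $sl(3)$ respectively, for the induced invariant form. Those of $D(2,1;\alpha)$ give the constant $1$.

\section{Discussion}

The partial $q$-supertrace of a projection on $V(\mu)\otimes Y$ depends only on $\mu$ and on the supercharacter of the image, and it is given by (\ref{mainformula}). This removes from the formula of \cite{GLZ} the assumptions that the weights are typical, that the image is isotypic and that $\G$ is of type I. Link polynomials exist without unitarity, and those of atypical irreps are determined by typical irreps of smaller superalgebras.

Roots of unity are not treated here. Neither are weights violating (\ref{nonres}), which include those of modules with no classical limit. For type II, the integer $\kappa(\lambda)$ is independent of $q$ and is read off from the classical supercharacter; we refer to \cite{GH,GHSS} for its computation.

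\begin{thebibliography}{99}
\small
\bibitem{GLZ} M.D. Gould, J.R. Links and Y.-Z. Zhang, Type-I quantum superalgebras, $q$-supertrace and two-variable link polynomials, arXiv:q-alg/9506024.
\bibitem{GLZ2} M.D. Gould, J.R. Links and Y.-Z. Zhang, Eigenvalues of Casimir invariants for type-I quantum superalgebras, arXiv:q-alg/9506019.
\bibitem{RT} N.Yu. Reshetikhin and V.G. Turaev, Ribbon graphs and their invariants derived from quantum groups, Comm. Math. Phys. {\bf 127} (1990).
\bibitem{GP} N. Geer and B. Patureau-Mirand, Multivariable link invariants arising from Lie superalgebras of type I, arXiv:math/0609034.
\bibitem{GPT} N. Geer, B. Patureau-Mirand and V. Turaev, Modified quantum dimensions and re-normalized link invariants, arXiv:0711.4229.
\bibitem{GKP} N. Geer, J. Kujawa and B. Patureau-Mirand, Generalized trace and modified dimension functions on ribbon categories, Selecta Math. {\bf 17} (2011); arXiv:1001.0985.
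\bibitem{GKP2} N. Geer, J. Kujawa and B. Patureau-Mirand, M-traces in (non-unimodular) pivotal categories, Algebr. Represent. Theory {\bf 25} (2022).
\bibitem{Ser} V. Serganova, On the superdimension of an irreducible representation of a basic classical Lie superalgebra, Lecture Notes in Math. {\bf 2027} (2011).
\bibitem{Kuj} J. Kujawa, The generalized Kac--Wakimoto conjecture and support varieties for the Lie superalgebra $osp(m|2n)$, arXiv:1112.3384.
\bibitem{DS} M. Duflo and V. Serganova, On associated variety for Lie superalgebras, arXiv:math/0507198.
\bibitem{HW} T. Heidersdorf and R. Weissauer, Cohomological tensor functors on representations of the general linear supergroup, Mem. Amer. Math. Soc. {\bf 270} (2021); arXiv:1406.0321.
\bibitem{GH} M. Gorelik and T. Heidersdorf, Gruson--Serganova character formulas and the Duflo--Serganova cohomology functor, arXiv:2104.12634.
\bibitem{MW} V. Mikhaylov and E. Witten, Branes and supergroups, arXiv:1410.1175.
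\bibitem{Geer} N. Geer, Some remarks on quantized Lie superalgebras of classical type, J. Algebra {\bf 314} (2007); arXiv:math/0508440.
\bibitem{Yam} H. Yamane, Quantized enveloping algebras associated with simple Lie superalgebras and their universal $R$-matrices, Publ. RIMS {\bf 30} (1994).
\bibitem{Ros} M. Rosso, Quantum groups and quantum shuffles, Invent. Math. {\bf 133} (1998).
\bibitem{KS} M. Kapranov and V. Schechtman, Shuffle algebras and perverse sheaves, Pure Appl. Math. Q. {\bf 16} (2020); arXiv:1904.09325.
\bibitem{BW} N. Budur and B. Wang, Absolute sets and the Decomposition Theorem, Ann. Sci. \'Ec. Norm. Sup\'er. {\bf 53} (2020); arXiv:1702.06267.
\bibitem{Kac} V.G. Kac, Representations of classical Lie superalgebras, Lecture Notes in Math. {\bf 676} (1978).
\bibitem{Mus} I.M. Musson, {\it Lie Superalgebras and Enveloping Algebras}, Amer. Math. Soc., 2012.
\bibitem{CMR} T. Creutzig, A. Milas and M. Rupert, Logarithmic link invariants of $\overline U{}^H_q(sl_2)$ and asymptotic dimensions of singlet vertex algebras, J. Pure Appl. Algebra {\bf 222} (2018).
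\bibitem{Maj} S. Majid, Double-bosonization of braided groups and the construction of $U_q(\mathfrak g)$, Math. Proc. Cambridge Philos. Soc. {\bf 125} (1999).
\bibitem{Bes} Yu.N. Bespalov, Crossed modules and quantum groups in braided categories, Appl. Categ. Structures {\bf 5} (1997).
\bibitem{AAY} N. Andruskiewitsch, I. Angiono and H. Yamane, On pointed Hopf superalgebras, Contemp. Math. {\bf 544} (2011).
\bibitem{HY} I. Heckenberger and H. Yamane, Drinfel'd doubles and Shapovalov determinants, Rev. Un. Mat. Argentina {\bf 51} (2010).
\bibitem{Ang} I. Angiono, A presentation by generators and relations of Nichols algebras of diagonal type and convex orders on root systems, J. Eur. Math. Soc. {\bf 17} (2015).
\bibitem{GHSS} M. Gorelik, C. Hoyt, V. Serganova and A. Sherman, The Duflo--Serganova functor, vingt ans apr\`es, J. Indian Inst. Sci. {\bf 102} (2022).
\bibitem{Ger} J. Germoni, Indecomposable representations of $osp(3,2)$, $D(2,1;\alpha)$ and $G(3)$, Bol. Acad. Nac. Cienc. (C\'ordoba) {\bf 65} (2000).
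\bibitem{Mar} L. Martirosyan, The representation theory of the exceptional Lie superalgebras $F(4)$ and $G(3)$, J. Algebra {\bf 419} (2014).
\bibitem{VdJ} J. Van der Jeugt, Character formulae for the Lie superalgebra $C(n)$, Comm. Algebra {\bf 19} (1991).
\bibitem{Bru} J. Brundan, Kazhdan--Lusztig polynomials and character formulae for the Lie superalgebra $gl(m|n)$, J. Amer. Math. Soc. {\bf 16} (2003).
\bibitem{MS} I.M. Musson and V. Serganova, Combinatorics of character formulas for the Lie superalgebra $gl(m,n)$, Transform. Groups {\bf 16} (2011).
\bibitem{CKR} M. Chmutov, R. Karpman and S. Reif, A superdimension formula for $gl(m|n)$ modules, arXiv:1409.1305.
\bibitem{RJ} M. Rosso and V. Jones, On the invariants of torus knots derived from quantum groups, J. Knot Theory Ramifications {\bf 2} (1993).
\bibitem{KaS} L.H. Kauffman and H. Saleur, Free fermions and the Alexander--Conway polynomial, Comm. Math. Phys. {\bf 141} (1991).
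\end{thebibliography}

\end{document}
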